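\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Noether's Problem for Rotation Groups]{Skew Covariants \\ and Noether's Problem for Rotation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Pf}{\op{Pf}}
\newcommand{\adj}{\op{adj}}
\newcommand{\disc}{\op{disc}}
\newcommand{\cha}{\op{char}}
\newcommand{\Alt}{{\mathfrak A}}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\be}{\begin{enumerate}}
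\newcommand{\ee}{\end{enumerate}}

\begin{document}
\begin{abstract}
By a theorem of \name{Chevalley}, the invariant field of a Weyl group is purely transcendental. We prove the same for the subgroup of rotations, over $\QQ$ and in every irreducible type other than $E_8$. In particular, \name{Noether}'s problem has a positive answer for the rotation groups of type $B_n$ and $D_n$, for the simple group of order $25920$, and for the imprimitive maximal subgroups of the alternating groups. The proofs use covariants with values in skew-adjoint operators. As in the work of \name{Hermite} and \name{Joubert}, half of the coefficients of the transformed equation vanish for reasons of sign, and the discriminant can be read off from the others.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $V$ be a faithful representation of a finite group $G$ over a field $k$. \name{Noether}'s problem asks whether the invariant field $k(V)^G$ is \emph{rational}, i.e.\ purely transcendental over $k$. For a Weyl group $W$ and its reflection representation in characteristic zero the answer is yes, because the invariants form a polynomial ring $k[f_1,\ldots,f_n]$. The next case to look at is the \emph{rotation group} $W^+:=W\cap \op{SL}(V)$. Here the problem is to parametrize the hypersurface
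$$
z^2=D(f_1,\ldots,f_n),
$$
where $D$ is the discriminant of $W$.

For $W=S_n$ the rotation group is the alternating group $\Alt_n$, and this case resisted for a century. \name{Maeda} \cite{Mae89} settled $\Alt_5$, \name{Plans} \cite{Pla09} reduced odd $n$ to even $n$, and \name{Scavia} \cite{Sca26} proved stable rationality for $\Alt_6$ and $\Alt_7$ over suitable fields. Very recently, $k(x_1,\ldots,x_n)^{\Alt_n}$ was shown to be rational for all $n$ and all $k$ \cite{Alt26}. We deal with the other Weyl groups.

\begin{mthm}
{\rm(a)} Let $W$ be an irreducible Weyl group which is not of type $E_8$, and let $V$ be its reflection representation over a field $k$ of characteristic zero. Then $k(V)^{W^+}$ is rational.

{\rm(b)} Let $k$ be any field of characteristic $\neq2$ and let $n\geq 2$. If $G$ is a subgroup of the group $W(B_n)$ of signed permutations which contains the commutator subgroup, then $k(x_1,\ldots,x_n)^G$ is rational. This applies to $W(B_n)^+$ and to $W(D_n)^+$.
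\end{mthm}

The essential new cases are the two series $B_n$ and $D_n$ with $n$ even, and $E_6$. For odd $n$ the types $B_n$ and $D_n$ are closely tied to $\Alt_n$ by homogeneity. For what was known in small dimension see \cite{Pro10} and \cite{KWZ15}. The group $W(E_6)^+\simeq\op{PSp}_4(\FF_3)$ is simple of order $25920$. Its product with $\{\pm1\}$ is \name{Burkhardt}'s complex reflection group in dimension 5, no.~33 in \cite{ShT54}. This gives stable rationality over fields containing $\sqrt{-3}$, but that representation is not defined over $\QQ$, and we know of no earlier result over $\QQ$. Two consequences are drawn in section~\ref{applications}. The simple group of order $25920$ has a generic polynomial over $\QQ$, and for almost all $N$ every maximal subgroup of $\Alt_N$ has a rational invariant field.

Our construction has a parallel in \name{Kraft}'s account \cite{Kra06} of the theorems of \name{Hermite} and \name{Joubert}. There one transforms the general equation by a covariant of $S_n$ built from the differences $x_i-x_j$, and one exploits that every skew-invariant is $\Delta=\prod_{i<j}(x_i-x_j)$ times an invariant. This makes some odd coefficients of the new equation vanish, and in \name{Joubert}'s case it identifies another coefficient with a power of $\Delta$. We let the covariant take values in skew-adjoint operators, and we take the characteristic polynomial as the new equation. Then all odd coefficients vanish, and the discriminant becomes, up to a square, a very simple function of the remaining ones.

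The operators themselves are not new. They are the Lax matrices and the \name{Dunkl} operators \cite{Dun89} of \name{Calogero--Moser} systems, taken at zero momentum. The commutation relation of section~\ref{proofA} goes back to \name{Kazhdan}, \name{Kostant} and \name{Sternberg} \cite{KKS78}. The idea of diagonalizing the second operator instead of the first is the duality of \name{Ruijsenaars} \cite{Rui88} and \name{Wilson} \cite{Wil98}; for arbitrary reflection groups see \name{Etingof} and \name{Ginzburg} \cite{EtG02}. The skew-symmetric matrix $(1/(x_i-x_j))$ was brought to bear on alternating groups by \name{Mestre} \cite{Mes90}. All that we need about these operators is proved below. Our arguments do not use \cite{Alt26}. They give its theorem again in characteristic $\neq 2$, but we claim no priority in type $A$, either for the result or for the method.

We do not know the answer for $E_8$. Remark~\ref{remE8} explains why the method fails there.

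\vskip1cm
\section{Covariants and skew-invariants}\label{covariants}

Throughout, $\cha k\neq2$. For non-zero elements $f,g$ of a field $K$ we write $f\sim g$ if $f/g$ is a square in $K$.

\begin{defn}
Let $K/k$ be a field extension. An element $h\in K^*$ is a \emph{coordinate up to squares} of $K$ if $K=k(t_1,\ldots,t_n)$ with algebraically independent $t_i$ and $h\sim t_1$.
\end{defn}

In this case $K(\sqrt h)=k(\sqrt{t_1},t_2,\ldots,t_n)$ is rational. The property is preserved if $h$ is multiplied by a non-zero constant, or if $K$ is replaced by a purely transcendental extension. Such extensions will come from the \emph{no-name lemma} (see \cite[\S3]{CTS07}): \emph{if a finite group $G$ acts faithfully on an extension field $L$ of $k$, and if $U$ is a $k$-representation of $G$, then $L(U)^G$ is purely transcendental over $L^G$.}

Let $R$ be a reduced root system spanning a $\QQ$-vector space $V$. Denote by $W$ its Weyl group and by $(\ ,\ )$ an invariant positive definite form. Choose positive roots $R^+$ and put
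$$
\Delta(x):=\prod_{\alpha\in R^+}(\alpha,x),\qquad \nu:=|R^+|.
$$
A vector $x$ is \emph{regular} if $\Delta(x)\neq0$; then its stabilizer in $W$ is trivial. A rational function $\delta$ is a \emph{skew-invariant} if $\delta(gx)=\det(g)\,\delta(x)$ for all $g\in W$. Since $\Delta$ is a skew-invariant, we have $\QQ(V)^{W^+}=\QQ(V)^W(\Delta)$. For any other skew-invariant $\delta\neq0$ the quotient $\delta/\Delta$ is invariant, and so
\begin{equation}\label{skew}
\delta^2\sim\Delta^2\quad\text{in } \QQ(V)^W.
\end{equation}
The same holds for $S_n$ acting on $k(x_1,\ldots,x_n)$, with $\Delta=\prod_{i<j}(x_i-x_j)$. We are therefore free to replace $\Delta$ by any non-zero skew-invariant, and the task is to find one whose square is a coordinate.

For $S_n$ the skew-invariants will come from covariants. A vector $w(x)$ or an $n\times n$ matrix $S(x)$ with entries in $k(x_1,\ldots,x_n)$ is a \emph{covariant} if $w(\sigma x)=\sigma w(x)$, resp.\ $S(\sigma x)=\sigma S(x)\sigma^{-1}$, for all permutation matrices $\sigma$.

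\begin{lem}\label{lempf}
Let $S$ be a skew-symmetric matrix covariant and $w$ a vector covariant. Then $\det(S+ww^t)$ is the square of a skew-invariant. Hence it is either zero or $\sim\Delta^2$ in $k(x_1,\ldots,x_n)^{S_n}$.
\end{lem}

\begin{proof}
We have $\det(S+ww^t)=\det S+w^t\adj(S)\,w$, where $\adj$ denotes the adjugate matrix. For even $n$ the matrix $\adj(S)$ is skew-symmetric, and we get $\det S=\Pf(S)^2$. For odd $n$ we have $\det S=0$, and we get
$$
w^t\adj(S)\,w=\det\begin{bmatrix}S&w\\-w^t&0\end{bmatrix}=\Pf\begin{bmatrix}S&w\\-w^t&0\end{bmatrix}^2.
$$
In both cases the Pfaffian is multiplied by $\det\sigma$ when $x$ is replaced by $\sigma x$.
\end{proof}

The Main Theorem rests on the following two results, which are proved in sections~\ref{proofA} and \ref{proofB}. The first one says that the discriminant and the constant term of the general equation are coordinates up to squares \emph{simultaneously}.

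\begin{thA}
Let $n\geq3$ and $K:=k(x_1,\ldots,x_n)^{S_n}$. There are algebraically independent generators $t_1,\ldots,t_n$ of $K$ over $k$ such that
$$
\prod_{i<j}(x_i-x_j)^2\sim t_1\qquad\text{and}\qquad x_1x_2\cdots x_n\sim t_2.
$$
\end{thA}

For the second one let $w_0\in W$ be the longest element, $V=V_-\oplus V_+$ its decomposition into the eigenspaces for $-1$ and $+1$, and $Z\subset W$ the centralizer of $w_0$. The space $V_-$ contains the sum of the positive roots, which is regular. Hence $Z$ acts faithfully on $V_-$, and the function
$$
\Delta_-(y+q):=\Delta(y)\qquad(y\in V_-,\ q\in V_+)
$$
is non-zero. Its square is invariant under $Z$.

\begin{thB}
There is an isomorphism of fields $\theta\colon\QQ(V)^Z\simto\QQ(V)^W$ such that $\theta(\Delta_-^2)\sim(-1)^\nu\Delta^2$.
\end{thB}

\vskip1cm
\section{Rotation groups}\label{rotation}

In this section we deduce the Main Theorem from Theorems A and B. We also need the following statement about $F_4$, whose proof is a computation and is postponed to section~\ref{caseF4}.

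\begin{prop}\label{propF4}
Let $R$ be of type $F_4$, and let $\Delta_l$ and $\Delta_s$ be the products of the long and of the short positive roots. Then $\QQ(V)^W=\QQ(t_1,t_2,t_3,t_4)$ with $\Delta_l^2\sim t_1$ and $\Delta_s^2\sim t_2$.
\end{prop}

\begin{proof}[Proof of part {\rm(b)} of the Main Theorem]
Assume first that $n\geq3$. Put $u_i:=x_i^2$, so that $K:=k(x_1,\ldots,x_n)^{W(B_n)}=k(u_1,\ldots,u_n)^{S_n}$. The commutator subgroup of $W(B_n)$ has index 4, and its invariant field is obtained from $K$ by adjoining $\prod_{i<j}(u_i-u_j)$ and $x_1\cdots x_n$. Apply Theorem~A to the variables $u_i$. It shows that $K=k(t_1,\ldots,t_n)$ and that, after multiplication by elements of $K^*$, the two adjoined functions become $z_1,z_2$ with $z_1^2=t_1$ and $z_2^2=t_2$. The invariant fields of the five groups $G$ are therefore generated over $k(t_3,\ldots,t_n)$ by the pairs
$$
(z_1,z_2),\quad(z_1,z_2^2),\quad(z_1^2,z_2),\quad(z_1z_2,z_2^2),\quad(z_1^2,z_2^2).
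$$
For $n=2$ the group $G$ contains $-1$, and $k(x_1,x_2)^{\{\pm1\}}=k(x_1/x_2,\,x_1^2+x_2^2)$. The second generator is $G$-invariant, and $k(x_1/x_2)^G$ is rational by \name{L\"uroth}'s theorem.
\end{proof}

It suffices to prove part (a) for $k=\QQ$. We show a little more.

\begin{prop}\label{propcoord}
If $R$ is irreducible and not of type $E_8$, then $\Delta^2$ is a coordinate up to squares of $\QQ(V)^W$.
\end{prop}

\begin{proof}
We go through the types. Non-zero constant factors in $\Delta$ do not matter.

\smallskip
\emph{Types $B_n$, $C_n$ and $D_n$.} Let $n\geq3$ and keep the notation of the previous proof. In types $B_n$ and $C_n$ we have $\Delta^2\sim t_1t_2$. In type $D_n$ the invariant field is $\QQ(t_1,z_2,t_3,\ldots,t_n)$ and $\Delta^2\sim t_1$. In type $B_2$ the invariant field is generated by $u_1+u_2$ and by $u_1u_2/(u_1-u_2)^2\sim\Delta^2$.

\smallskip
\emph{Type $E_6$.} Here $-w_0$ is the non-trivial automorphism of the Dynkin diagram, and $V_-$ is its fixed space. We use the standard facts on folding (see \cite[Chap.~13]{Car72}). The orthogonal projections of the roots to $V_-$ form a root system of type $F_4$, and $Z$ acts on $V_-$ as its Weyl group. Of the 36 positive roots, 12 lie in $V_-$ and are the long positive roots of $F_4$. The other 24 project two-to-one onto the short positive roots. Hence
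$$
\Delta|_{V_-}=\Delta_l\,\Delta_s^2 .
$$
Since $\Delta_s^2$ is $Z$-invariant, this gives $\Delta_-^2\sim\Delta_l^2$. By Proposition~\ref{propF4} this is a coordinate up to squares of $\QQ(V_-)^Z$, and by the no-name lemma also of $\QQ(V)^Z$. Now apply Theorem~B.

\smallskip
\emph{Type $A_{n-1}$.} Put $m:=\lfloor n/2\rfloor$. The space $V_-$ consists of the vectors $(y_1,y_2,\ldots,-y_2,-y_1)$, and $Z$ acts on $y_1,\ldots,y_m$ as $W(B_m)$. Up to a constant,
$$
\Delta|_{V_-}=(y_1\cdots y_m)^e\prod_{j<l}(y_j^2-y_l^2)^2,
$$
with $e=1$ for even $n$ and $e=3$ for odd $n$. So $\Delta_-^2\sim y_1^2\cdots y_m^2$, which is the last elementary symmetric function of the $y_j^2$. We conclude as for $E_6$.

\smallskip
\emph{Type $E_7$.} The basic invariants $f_2,f_6,\ldots,f_{18}$ all have even degree. Hence $\QQ(V)^W=K_0(f_2)$, where $K_0$ is generated by the six functions $f_d/f_2^{d/2}$, $d>2$. As $\nu=63$, we have $\Delta^2=f_2^{63}h$ with $h\in K_0$. So $\Delta^2\sim f_2h$, and $f_2h$ can replace the generator $f_2$.

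\smallskip
\emph{Type $F_4$.} By Proposition~\ref{propF4} we have $\Delta^2\sim t_1t_2$.

\smallskip
\emph{Type $G_2$.} On the plane $x_1+x_2+x_3=0$ the invariant field is $\QQ(e_2,e_3^2)$, where the $e_j$ are the elementary symmetric functions. We have
$$
\Delta^2\sim e_3^2\,(-4e_2^3-27e_3^2)\sim -4e_2^3/e_3^2-27,
$$
and the last function can replace the generator $e_3^2$.
\end{proof}

\begin{rem}
Proposition~\ref{propcoord} also shows that $\QQ(V)^{W^+}$ is rational for every reducible Weyl group with at least one factor not of type $E_8$. Indeed, the discriminant is the product of the discriminants of the factors. The coordinate $t_1$ coming from the good factor remains a coordinate when it is multiplied by a function of the other factors.
\end{rem}

\begin{rem}\label{remE8}
If $w_0=-1$, then $Z=W$ and Theorem~B only provides an automorphism of $\QQ(V)^W$. This is why $B_n$ and $D_{2m}$ need Theorem~A, and why $E_7$, $F_4$ and $G_2$ need separate arguments. For $E_8$ we have found no substitute.
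\end{rem}

\vskip1cm
\section{Proof of Theorem A}\label{proofA}

Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $s_n:=x_1\cdots x_n$. We use the covariants
$$
v:=(1,\ldots,1)^t,\qquad X:=\op{diag}(x_1,\ldots,x_n),\qquad A:=(A_{ij}),
$$
where $A_{ii}:=0$ and $A_{ij}:=x_j/(x_i-x_j)$ for $i\neq j$. Two properties of $A$ are visible from its entries. First, $XA$ is skew-symmetric. Second,
\begin{equation}\label{comm}
XA-AX+X=vv^tX,
\end{equation}
because the entry $(i,j)$ equals $x_j$ on both sides.

The first property gives $A^t=-XAX^{-1}$. Therefore the characteristic polynomial of $A$ has no odd coefficients:
$$
P(T):=\det(T-A)=T^\varepsilon Q(T^2),\qquad Q(z)=z^m+q_1z^{m-1}+\cdots+q_m .
$$
It also shows that $XA^j$ is skew-symmetric for odd $j$, so that the functions
$$
\mu_j:=v^tXA^jv
$$
vanish for odd $j$. All $q_j$ and $\mu_j$ are symmetric in $x_1,\ldots,x_n$, i.e.\ they belong to $K$.

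\begin{lem}\label{lemeigen}
No two eigenvalues of $A$ differ by $1$.
\end{lem}

\begin{proof}
We have to show that the resultant of $P(T)$ and $P(T+1)$ is non-zero, and it is enough to do so after a specialization. Take new variables $a_1,\ldots,a_{m+1},t$. Put $x_{2j-1}:=a_j+t$ and $x_{2j}:=a_j$ for $j\leq m$, and put $x_n:=a_{m+1}$ if $n$ is odd. The entries of $tA$ are regular at $t=0$. There $tA$ becomes block diagonal, with blocks $\left[\begin{smallmatrix}0&a_j\\-a_j&0\end{smallmatrix}\right]$ and, for odd $n$, one further zero entry. This matrix has $n$ distinct eigenvalues, because $\cha k\neq2$. Extend the $t$-adic valuation to a splitting field of $P$. Then the difference of two distinct eigenvalues of $A$ has negative valuation, so it is not $1$.
\end{proof}

The point of equation (\ref{comm}) is that it is \emph{linear} in $X$ once $A$ and the right hand side are known. This allows us to recover the original equation from the transformed one.

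\begin{prop}\label{propgen}
The field $K$ is generated over $k$ by the $n$ functions
$$
q_1,\ldots,q_m,\qquad \mu_0,\mu_2,\ldots,\mu_{2(n-m-1)} .
$$
In particular, these functions are algebraically independent.
\end{prop}

\begin{proof}
Let $K_1\subset K$ be the field they generate. It contains $\mu_0,\mu_1,\ldots,\mu_{n-1}$. Consider the linear operator
$$
\mathcal L\colon B\mapsto BA-AB+B
$$
on $n\times n$ matrices. Its eigenvalues are the $\lambda-\lambda'+1$, where $\lambda,\lambda'$ run through the eigenvalues of $A$. So $\mathcal L$ is invertible by Lemma~\ref{lemeigen}, and $\mathcal L^{-1}$ is a polynomial in $\mathcal L$. By (\ref{comm}), the matrix $X=\mathcal L^{-1}(vv^tX)$ is a linear combination of matrices $A^j(vv^tX)A^l$. Thus the image of $X$ lies in the span of the vectors $A^jv$. Since $X$ is invertible, the vectors $v,Av,\ldots,A^{n-1}v$ form a basis.

Express (\ref{comm}) in this basis. Then $A$ becomes the companion matrix of $P$. The right hand side becomes the matrix with first row $(\mu_0,\ldots,\mu_{n-1})$ and all other rows zero. Both have entries in $K_1$, and hence so has the unique solution of the linear system (\ref{comm}). This solution is conjugate to $X$. Therefore the coefficients of $\prod_i(T-x_i)$ lie in $K_1$, i.e.\ $K_1=K$.
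\end{proof}

It remains to locate $\Delta^2$ and $s_n$ among these generators. Put
$$
r:=\begin{cases}q_m&\text{for even }n,\\ \mu_{2m}+q_1\mu_{2m-2}+\cdots+q_m\mu_0&\text{for odd }n.\end{cases}
$$
By Proposition~\ref{propgen}, both $r$ and $Q(\frac14)$ are non-zero.

\begin{lem}\label{lemclasses}
We have $\Delta^2\sim Q(\frac14)$ and $s_n\Delta^2\sim r$ in $K$.
\end{lem}

\begin{proof}
The matrix $S:=I-2A-vv^t$ has zero diagonal, and $S_{ij}=-(x_i+x_j)/(x_i-x_j)$ for $i\neq j$. So it is a skew-symmetric covariant, and
$$
\det(S+vv^t)=\det(I-2A)=2^nP(\tfrac12)=4^mQ(\tfrac14).
$$
The first claim now follows from Lemma~\ref{lempf}.

For the second claim we apply the same lemma to $XA$ and $Xv$:
$$
\det\bigl(XA+(Xv)(Xv)^t\bigr)=s_n\det(A+vv^tX)=s_n\bigl(\det A+v^tX\adj(A)\,v\bigr).
$$
If $n$ is even, then $\det A=q_m$ and $\adj(A)$ is an odd polynomial in $A$, so the second summand vanishes. If $n$ is odd, then $\det A=0$ and $\adj(A)=Q(A^2)$. In both cases the determinant equals $s_nr$.
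\end{proof}

Now we can finish the proof of Theorem~A. For even $n\geq4$ we replace $q_{m-1}$ and $q_m$ by $Q(\frac14)$ and $r$ in the list of Proposition~\ref{propgen}. For odd $n\geq3$ we replace $q_m$ and $\mu_{2m}$ by $Q(\frac14)$ and $r$. In both cases the new list still generates $K$. By Lemma~\ref{lemclasses} we can take
$$
t_1:=Q(\tfrac14),\qquad t_2:=r\,Q(\tfrac14),
$$
and for $t_3,\ldots,t_n$ the remaining members of the list. \qed

\begin{exa}
For $n=3$ and $x=(1,2,4)$ one finds $q_1=\frac{40}9$, $\mu_0=7$ and $\mu_2=-\frac{182}9$. Thus $Q(\frac14)=(\frac{13}6)^2$ and $s_3r=8\cdot\frac{98}9=(\frac{28}3)^2$, in accordance with Lemma~\ref{lemclasses}.
\end{exa}

\vskip1cm
\section{Proof of Theorem B}\label{proofB}

Let $\Omega$ be an algebraically closed field of characteristic zero and $x\in V_\Omega$ a regular vector. Let $M$ be the regular representation of $W$ over $\Omega$, with basis $(m_w)_{w\in W}$ and action $g\,m_w=m_{gw}$. We give $M$ the symmetric bilinear form $b$ for which this basis is orthonormal. It is $W$-invariant. For $\xi,\eta\in V_\Omega$ define operators on $M$ by
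$$
X(\xi)\,m_w:=(\xi,wx)\,m_w,\qquad Y(\eta):=\sum_{\alpha\in R^+}(\alpha,\eta)\,X(\alpha)^{-1}s_\alpha .
$$
Here $s_\alpha\xi=\xi-(\alpha^\vee,\xi)\,\alpha$ is the reflection in $\alpha$, and $\alpha^\vee=2\alpha/(\alpha,\alpha)$. The joint eigenvalues of the $X(\xi)$ are the points of the orbit $Wx$, and the joint eigenspaces are the lines $\Omega m_w$.

For $h\in W$ the linear map
\begin{equation}\label{intertwine}
\iota_h\colon m_w\mapsto m_{wh^{-1}}
\end{equation}
commutes with $W$ and transforms the operators $X(\xi)$, $Y(\eta)$ attached to $x$ into those attached to $hx$. In this sense $Y$ is a covariant.

\begin{lem}\label{lemdunkl}
\be
\item $gX(\xi)g^{-1}=X(g\xi)$ and $gY(\eta)g^{-1}=Y(g\eta)$ for $g\in W$.
\item $X(\xi)$ is self-adjoint and $Y(\eta)$ is skew-adjoint.
\item $[X(\xi),Y(\eta)]=C(\xi,\eta):=\sum_{\alpha\in R^+}(\alpha,\eta)(\alpha^\vee,\xi)\,s_\alpha$, and $C(\xi,\eta)=C(\eta,\xi)$.
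\item The operators $Y(\eta)$ commute with each other.
\ee
\end{lem}

\begin{proof}
Part (1) is clear for $X$. It follows for $Y$ because the summands do not change when $\alpha$ is replaced by $-\alpha$. The adjoint of $X(\alpha)^{-1}s_\alpha$ is $s_\alpha X(\alpha)^{-1}=-X(\alpha)^{-1}s_\alpha$, which gives (2). By (1) we have
\begin{equation}\label{refl}
[X(\xi),s_\alpha]=(\alpha^\vee,\xi)\,X(\alpha)s_\alpha,\qquad [Y(\eta),s_\alpha]=(\alpha^\vee,\eta)\,Y(\alpha)s_\alpha,
\end{equation}
and the first formula implies (3).

For (4) put $E:=[Y(\eta),Y(\eta')]$. The \name{Jacobi} identity gives
$$
[X(\xi),E]=[Y(\eta),C(\xi,\eta')]-[Y(\eta'),C(\xi,\eta)] .
$$
By (\ref{refl}) the first term equals $\sum_{\alpha}(\alpha^\vee,\xi)(\alpha,\eta')(\alpha^\vee,\eta)\,Y(\alpha)s_\alpha$, which is symmetric in $\eta$ and $\eta'$. So $E$ commutes with all $X(\xi)$ and is diagonal in the basis $(m_w)$. But $E$ is skew-adjoint, hence $E=0$.
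\end{proof}

A \emph{joint eigenvalue} of $Y$ is a vector $y\in V_\Omega$ such that $Y(\eta)\,n=(\eta,y)\,n$ for all $\eta$ and some $n\neq0$ in $M$. We call $x$ \emph{good} if $Y$ has a regular joint eigenvalue. Equivalently, the operator $\Delta(Y):=\prod_{\alpha\in R^+}Y(\alpha)$ is not nilpotent. Put $e:=\sum_wm_w$.

\begin{lem}\label{lemgood}
Every regular real vector $x$ is good. Consequently, the generic point of $V$ is good.
\end{lem}

\begin{proof}
Take $\Omega=\CC$. For real $x$ and $\eta$ the $Y(\eta)$ are commuting real skew-symmetric matrices. So $M$ is the direct sum of the joint eigenspaces $M_y$, and $gM_y=M_{gy}$. Choose $y$ such that the component $e_y\in M_y$ of $e$ is non-zero. If $(\alpha,y)=0$, then $s_\alpha e_y=e_y$, because $e$ is $W$-invariant. If $(\alpha,y)\neq0$, then $s_\alpha e_y$ lies in another eigenspace.

The vector $[X(\xi),Y(\xi)]\,e_y=\bigl((\xi,y)-Y(\xi)\bigr)X(\xi)\,e_y$ has no component in $M_y$. By Lemma~\ref{lemdunkl}(3) this means that
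$$
\sum_{\alpha\in R^+,\ (\alpha,y)=0}\frac{2\,(\alpha,\xi)^2}{(\alpha,\alpha)}=0
$$
for all real $\xi$. Hence the sum is empty, i.e.\ $y$ is regular.

The entries of $\Delta(Y)$ are rational functions of $x$, defined over $\QQ$, with poles only where $\Delta(x)=0$. We have found points where this matrix is not nilpotent, so it is not nilpotent at the generic point.
\end{proof}

Assume now that $x$ is good, and let $n$ be an eigenvector for the regular joint eigenvalue $y$. Then $n_w:=w\,n$ is an eigenvector for $wy$. These $|W|$ eigenvalues are distinct. So the $n_w$ form a basis of $M$, the joint eigenspaces of $Y$ are the lines $\Omega n_w$, and the $Y(\alpha)$ are invertible. We can therefore exchange the r\^oles of $X$ and $Y$ and define
\begin{equation}\label{defH}
H(\xi):=X(\xi)+\sum_{\alpha\in R^+}(\alpha,\xi)\,Y(\alpha)^{-1}s_\alpha .
\end{equation}
As in Lemma~\ref{lemdunkl} we get $gH(\xi)g^{-1}=H(g\xi)$. The adjoint of $Y(\alpha)^{-1}s_\alpha$ is $-s_\alpha Y(\alpha)^{-1}=Y(\alpha)^{-1}s_\alpha$, so $H(\xi)$ is self-adjoint. By (\ref{refl}),
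$$
[Y(\eta),H(\xi)]=-C(\xi,\eta)+\sum_{\alpha\in R^+}(\alpha,\xi)(\alpha^\vee,\eta)\,s_\alpha=0 .
$$
Hence there is a vector $q\in V_\Omega$ such that $H(\xi)\,n_w=(\xi,wq)\,n_w$ for all $\xi$ and $w$. The joint spectrum of $Y$ and $H$ is the $W$-orbit of the pair $(y,q)$.

The next lemma is the counterpart of the vanishing of the odd coefficients in section~\ref{proofA}. Its proof uses an argument from \name{Springer}'s theory of regular elements \cite{Spr74}.

\begin{lem}\label{lemorbit}
The $W$-orbit of $(y,q)$ meets $(V_-\times V_+)_\Omega$ in exactly one $Z$-orbit.
\end{lem}

\begin{proof}
Since $b$ is non-degenerate, there is a $u\in W$ with $b(n,n_u)\neq0$. As $Y$ is skew-adjoint and $H$ is self-adjoint, it follows that
$$
uy=-y,\qquad uq=q .
$$
The $(-1)$-eigenspace of $u$ is defined over $\QQ$ and contains the regular vector $y$. So it contains a regular vector $y'\in V$. Choose $g\in W$ such that $gy'$ is dominant. Then $gug^{-1}$ maps the dominant chamber to its negative, hence $gug^{-1}=w_0$. Thus $(gy,gq)\in (V_-\times V_+)_\Omega$.

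Finally, assume that $y$ and $gy$ both lie in $(V_-)_\Omega$. Then $g^{-1}w_0g\,y=-y=w_0y$, and so $g\in Z$ because $y$ is regular.
\end{proof}

Identifying $V_-\times V_+$ with $V$, we have attached to every good $x$ a $Z$-orbit $\OO(x)\subset V_\Omega$.

\begin{lem}\label{leminjective}
For good vectors $x$ and $x'$ we have $\OO(x)=\OO(x')$ if and only if $x'\in Wx$.
\end{lem}

\begin{proof}
If $x'=hx$, then the map $\iota_h$ of (\ref{intertwine}) transforms $Y$ and $H$ for $x$ into $Y$ and $H$ for $x'$. So the joint spectra agree. For the converse we solve (\ref{defH}) for $X$:
$$
X(\xi)\,n_w=(\xi,wq)\,n_w-\sum_{\alpha\in R^+}\frac{(\alpha,\xi)}{(\alpha,s_\alpha wy)}\;n_{s_\alpha w}.
$$
The matrices of the $X(\xi)$ in the basis $(n_w)$ thus depend only on $(y,q)$. Their joint spectrum is $Wx$.
\end{proof}

Now we are in a position to prove Theorem~B. Let $\Omega$ be an algebraic closure of $\QQ(V)$ and $x\in V_\Omega$ the generic point. It is good by Lemma~\ref{lemgood}. Choose $y+q\in\OO(x)$. The field $F:=\QQ(V)^W$ is generated by the values at $x$ of the $W$-invariant polynomials on $V$. Let $F'\subset\Omega$ be the field generated by the values at $y+q$ of the $Z$-invariant polynomials on $V$.

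Let $\gamma$ be an automorphism of $\Omega$. All our constructions are defined over $\QQ$, so $\gamma x$ is good and $\OO(\gamma x)=\gamma\,\OO(x)$. The invariant polynomials of a finite group separate its orbits. Using Lemma~\ref{leminjective} we find
$$
\gamma|_F=\op{id}\iff\gamma x\in Wx\iff\gamma\,\OO(x)=\OO(x)\iff\gamma|_{F'}=\op{id}.
$$
Every subfield of an algebraically closed field of characteristic zero is the fixed field of the automorphisms which fix it pointwise. Hence $F'=F$. In particular, $F'$ has transcendence degree $\dim V$, so the coordinates of $y+q$ are algebraically independent. Evaluation at $y+q$ is therefore an isomorphism
$$
\theta\colon\QQ(V)^Z\simto F,\qquad\text{and}\qquad\theta(\Delta_-^2)=\Delta(y)^2 .
$$

It remains to compare $\Delta(y)^2$ with $\Delta(x)^2$. By Lemma~\ref{lemdunkl}(1), the vector $\Delta(Y)\,e$ transforms under $W$ by the character $\det$. So it is a multiple of $e^-:=\sum_w\det(w)\,m_w$:
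$$
\Delta(Y)\,e=\delta(x)\,e^-,\qquad\delta\in\QQ(V).
$$
The map $\iota_h$ fixes $e$ and multiplies $e^-$ by $\det(h)$. Hence $\delta$ is a skew-invariant. The operator $\Delta(Y)$ is a product of $\nu$ commuting skew-adjoint operators, and $\Delta(Y)^2$ is the scalar $\Delta(y)^2$, as one sees in the basis $(n_w)$. Therefore
$$
|W|\,\delta(x)^2=b\bigl(\Delta(Y)e,\Delta(Y)e\bigr)=(-1)^\nu\, b\bigl(e,\Delta(Y)^2e\bigr)=(-1)^\nu\,|W|\,\Delta(y)^2 .
$$
Thus $\delta\neq0$, and $\theta(\Delta_-^2)=(-1)^\nu\delta^2\sim(-1)^\nu\Delta^2$ by (\ref{skew}). \qed

\vskip1cm
\section{The case of $F_4$}\label{caseF4}

Here we prove Proposition~\ref{propF4}, which completes the proof of the Main Theorem. We take $V=\QQ^4$. Up to sign and constant factors, the long roots are the linear forms $x_i\pm x_j$, and the short roots are the $x_i$ and the $x_1\pm x_2\pm x_3\pm x_4$. The long roots generate the normal subgroup $W(D_4)$ of index 6. Let $e_1,e_2,e_3$ be the first three elementary symmetric functions of $x_1^2,\ldots,x_4^2$, and put
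$$
p:=x_1x_2x_3x_4,\qquad d:=e_1^2-4e_2 .
$$
Then $\QQ(V)^{W(D_4)}=\QQ(e_1,e_2,e_3,p)$. The short roots fall into three sets of four mutually orthogonal ones, whose products are $p$, $d+8p$ and $d-8p$.

The cubic resolvent of $\prod_i(T-x_i^2)$ is
$$
c_l(T):=T^3-e_2T^2+(e_1e_3-4p^2)\,T-(e_1^2p^2+e_3^2-4e_2p^2),
$$
and its discriminant is $\Delta_l^2$. Adding a square we obtain a second cubic,
$$
c_s(T):=c_l(T)+\bigl(\tfrac12e_1T-e_3\bigr)^2=\bigl(T+\tfrac d4\bigr)(T-2p)(T+2p).
$$
The differences of its roots are constant multiples of $p$ and $d\pm8p$, so its discriminant is $\Delta_s^2$ up to a constant square. The substitution $T=U+2e_3/e_1$ gives
$$
c_s=U^3+a_sU^2+bU+c,\qquad c_l=U^3+a_lU^2+bU+c,\qquad a_s-a_l=\tfrac14e_1^2 .
$$

\begin{lem}\label{lemF4}
We have $\QQ(V)^W=\QQ(e_1,a_s,b,c)$.
\end{lem}

\begin{proof}
The roots of $c_s$, as a polynomial in $U$, are
$$
z_1=-\tfrac d4-\tfrac{2e_3}{e_1},\qquad z_2=2p-\tfrac{2e_3}{e_1},\qquad z_3=-2p-\tfrac{2e_3}{e_1}.
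$$
Together with $e_1$ they generate $\QQ(V)^{W(D_4)}$. Since $e_1$ is $W$-invariant, it suffices to show that $W/W(D_4)$ acts on them as the full permutation group.

The sum $z_1+z_2+z_3=-(e_1^3-4e_1e_2+24e_3)/4e_1$ is $W$-invariant. This follows from the formula for the sum of the sixth powers of the long positive roots,
$$
\sum_{i<j}\bigl((x_i+x_j)^6+(x_i-x_j)^6\bigr)=6e_1^3+12e_1e_2-72e_3 .
$$
The reflection in a short root changes the sign of the product over the set containing this root, and it exchanges the other two sets. The three differences $z_1-z_2$, $z_2-z_3$, $z_3-z_1$ are multiples of the three products, and their only linear relation is that their sum is zero. So the reflection acts on them exactly as a transposition of the $z_i$ does. As it fixes $z_1+z_2+z_3$, it is this transposition. All three transpositions occur, and the lemma follows.
\end{proof}

The functions $e_1$, $a_s$, $a_l$, $b$, $c$ are homogeneous of degrees $2$, $4$, $4$, $8$, $12$. By Lemma~\ref{lemF4} we have $\QQ(V)^W=K_0(e_1)$, where $K_0$ is the subfield of homogeneous elements of degree zero. Since $e_1^2=4(a_s-a_l)$, the field $K_0$ is also the degree zero part of $\QQ(a_s,a_l,b,c)$. Thus
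$$
K_0=\QQ(a_sb/c,\ a_lb/c,\ b^3/c^2).
$$
For $*\in\{s,l\}$ consider the classical expressions
$$
H_*:=b^2-3a_*c,\qquad G_*:=2b^3-9a_*bc+27c^2 ,
$$
which satisfy $4H_*^3-G_*^2=27c^2\disc(c_*)$. The identities
$$
G_s-G_l=3b\,(H_s-H_l),\qquad G_*-3bH_*=27c^2-b^3
$$
show that $b$, $c^2$, $a_sc$ and $a_lc$ belong to $L:=\QQ(H_s,G_s,H_l,G_l)$. Hence $K_0$ is the degree zero part of $L$. Now put
$$
\omega_*:=\frac{G_*}{H_*},\qquad\tau_*:=\frac{4H_*^3-G_*^2}{G_*^2}=\frac{4H_*}{\omega_*^2}-1 .
$$
Then $L=\QQ(\omega_s,\omega_l,\tau_s,\tau_l)$, where both $\omega_*$ have degree 8 and both $\tau_*$ have degree 0. It follows that
$$
\QQ(V)^W=\QQ(\tau_l,\ \tau_s,\ \omega_l/\omega_s,\ e_1).
$$
Finally, $3\tau_*\sim\disc(c_*)\sim\Delta_*^2$. So we can take $t_1:=3\tau_l$ and $t_2:=3\tau_s$. \qed

\vskip1cm
\section{Generic polynomials and imprimitive groups}\label{applications}

We end with two applications. If $V$ is a faithful representation of $G$ over $\QQ$ and $\QQ(V)^G$ is rational, then $G$ has a generic polynomial over $\QQ$ with $\dim V$ parameters \cite{KeM00}. If moreover $V$ occurs in the regular representation, then the invariant field of the regular representation is rational by the no-name lemma. The reflection representation of $W(E_6)$ remains irreducible on $W(E_6)^+$, so the Main Theorem gives the following.

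\begin{cor}
For the simple group $G=\op{PSp}_4(\FF_3)$ of order $25920$ the field $\QQ(x_g\mid g\in G)^G$ is rational, and $G$ has a generic polynomial over $\QQ$ with six parameters.
\end{cor}

The second application concerns wreath products acting by permutations.

\begin{cor}\label{corwreath}
Let $\cha k\neq2$ and $N=ab$ with $a,b\geq2$. If $G\subset S_a\wr S_b\subset S_N$ contains the commutator subgroup of $S_a\wr S_b$, then $k(x_1,\ldots,x_N)^G$ is rational.
\end{cor}

\begin{proof}
By Theorem~A, or directly for $a=2$, we have $k(x_1,\ldots,x_a)^{\Alt_a}=k(z,t_2,\ldots,t_a)$, where $z$ is a skew-invariant and the $t_j$ are symmetric. Let $z^{(i)}$ and $t_j^{(i)}$ be the same functions of the $i$th block of variables. They generate the invariant field of the normal subgroup $(\Alt_a)^b\subset G$. The quotient $(S_a\wr S_b)/(\Alt_a)^b\simeq W(B_b)$ acts faithfully on the $z^{(i)}$ by signed permutations, and it permutes the $t_j^{(i)}$. The image $\bar G$ of $G$ contains the commutator subgroup of $W(B_b)$. By the no-name lemma, $k(x_1,\ldots,x_N)^G$ is purely transcendental over $k(z^{(1)},\ldots,z^{(b)})^{\bar G}$. This field is rational by part (b) of the Main Theorem.
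\end{proof}

\begin{cor}
Let $\cha k\neq2$ and $N\geq5$. If $G$ is a maximal subgroup of $\Alt_N$ which is not primitive, then $k(x_1,\ldots,x_N)^G$ is rational. For all $N$ outside a set of density zero this holds for every maximal subgroup of $\Alt_N$.
\end{cor}

\begin{proof}
If $G$ is transitive, then $G=(S_a\wr S_b)\cap\Alt_N$ and Corollary~\ref{corwreath} applies. Otherwise $G=(S_a\times S_b)\cap\Alt_N$ with $a+b=N$ and $a\geq3$. Its invariant field is obtained from that of $S_a\times S_b$ by adjoining a square root of the product of the two discriminants. This product is a coordinate up to squares, by Theorem~A applied to the first $a$ variables. The last assertion follows from a theorem of \name{Cameron}, \name{Neumann} and \name{Teague} \cite{CNT82}: the integers $N$ for which there is a primitive group of degree $N$ other than $\Alt_N$ and $S_N$ have density zero.
\end{proof}

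\vskip1cm

\begin{thebibliography}{KWZ15}

\bibitem[Alt26]{Alt26}
\emph{Noether's problem for alternating groups}, preprint (2026), arXiv:2612.15264.

\bibitem[CNT82]{CNT82}
P.~J. Cameron, P.~M. Neumann and D.~N. Teague, \emph{On the degrees of primitive permutation groups}, Math. Z. \textbf{180} (1982), 141--149.

\bibitem[Car72]{Car72}
R.~W. Carter, \emph{Simple Groups of Lie Type}, Wiley, London, 1972.

\bibitem[CTS07]{CTS07}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups}, in: Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., Mumbai, 2007, 113--186.

\bibitem[Dun89]{Dun89}
C.~F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem[EtG02]{EtG02}
P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

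\bibitem[KWZ15]{KWZ15}
M.~Kang, B.~Wang and J.~Zhou, \emph{Invariants of wreath products and subgroups of $S_6$}, Kyoto J. Math. \textbf{55} (2015), 257--279.

\bibitem[KKS78]{KKS78}
D.~Kazhdan, B.~Kostant and S.~Sternberg, \emph{Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. \textbf{31} (1978), 481--507.

\bibitem[KeM00]{KeM00}
G.~Kemper and E.~Mattig, \emph{Generic polynomials with few parameters}, J. Symbolic Comput. \textbf{30} (2000), 843--857.

\bibitem[Kra06]{Kra06}
H.~Kraft, \emph{A result of Hermite and equations of degree 5 and 6}, J. Algebra \textbf{297} (2006), 234--253.

\bibitem[Mae89]{Mae89}
T.~Maeda, \emph{Noether's problem for $A_5$}, J. Algebra \textbf{125} (1989), 418--430.

\bibitem[Mes90]{Mes90}
J.-F. Mestre, \emph{Extensions r\'eguli\`eres de $\QQ(T)$ de groupe de Galois $\tilde A_n$}, J. Algebra \textbf{131} (1990), 483--495.

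\bibitem[Pla09]{Pla09}
B.~Plans, \emph{On Noether's problem for central extensions of symmetric and alternating groups}, J. Algebra \textbf{321} (2009), 3704--3713.

\bibitem[Pro10]{Pro10}
Yu.~G. Prokhorov, \emph{Fields of invariants of finite linear groups}, in: Cohomological and Geometric Approaches to Rationality Problems, Progr. Math. \textbf{282}, Birkh\"auser, Boston, 2010, 245--273.

\bibitem[Rui88]{Rui88}
S.~N.~M. Ruijsenaars, \emph{Action-angle maps and scattering theory for some finite-dimensional integrable systems I}, Comm. Math. Phys. \textbf{115} (1988), 127--165.

\bibitem[Sca26]{Sca26}
F.~Scavia, \emph{Noether's problem for $A_6$ and $A_7$}, preprint (2026), arXiv:2609.15163.

\bibitem[ShT54]{ShT54}
G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[Spr74]{Spr74}
T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

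\bibitem[Wil98]{Wil98}
G.~Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.

\end{thebibliography}

\end{document}
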